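\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem*{Example}{Example}
\newtheorem{Definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Kolmogorov property for first return maps]{Kolmogorov property for first return maps to balls and for smooth time changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic volume preserving $C^2$ diffeomorphisms of positive entropy on closed Riemannian manifolds. The first return map to almost every ball of radius less than the injectivity radius is shown to be a Kolmogorov automorphism. Thus the sets in the Ornstein--Smorodinsky theorem can be taken to be balls. Zero Lyapunov exponents are allowed, and no dominated splitting or accessibility is assumed. The result extends to all ergodic measures with
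$$h_\mu(f)\left(\frac1{\la^+}+\frac1{\la^-}\right)>1,$$
where $\la^\pm$ are the top exponents of $f^{\pm1}$, and the constant $1$ is optimal. For a smooth ergodic flow we prove that the time change by $1+sg$ is a Kolmogorov flow for almost every $s$, unless $g$ is cohomologous to a function on the Pinsker factor.
\end{abstract}

\maketitle

\section{Introduction}
Passing from an ergodic automorphism $T$ to its first return map $T_A$ preserves ergodicity and positivity of entropy, but it can change mixing properties completely. Conze \cite{Co} showed that $T_A$ is weakly mixing for a generic set $A$. By a suitable choice of $A$ one can also obtain mixing (Friedman and Ornstein \cite{FO}), Lebesgue maximal spectral type (de la Rue \cite{Ru}) and countable Lebesgue spectrum (Abdedou, Fayad and Thouvenot \cite{AFT}).

In 1977 Ornstein and Smorodinsky \cite{OS1} proved that in positive entropy the whole Pinsker factor can be destroyed. An ergodic automorphism of positive entropy induces a Kolmogorov automorphism ($K$--automorphism), and an ergodic flow of positive entropy has a time change which is a $K$--flow; see also \cite{ORW}, and \cite{OS2} for continuous time changes. Del Junco and Rudolph \cite{JR} then proved that the sets inducing a $K$--automorphism are residual in the measure algebra.

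These sets come from inductive constructions or from Baire's theorem. When $T$ is a diffeomorphism, the question remains whether the Kolmogorov property can be induced on a domain with smooth boundary, and in particular on a ball. Category arguments do not decide it, since balls form a compact, nowhere dense part of the measure algebra. For interval exchanges, geometric sets do behave differently from general ones: almost every initial interval induces a weakly mixing map \cite{Bo}, but no interval induces a mixing one \cite{Ka}. The usual smooth methods for proving the Kolmogorov property require either non-zero Lyapunov exponents \cite{Pe}, \cite{KS} or partial hyperbolicity with accessibility \cite{BW}, \cite{Do}. Positive entropy provides neither.

We answer the question affirmatively. Let $f$ be an ergodic volume preserving $C^2$ diffeomorphism of positive entropy. Then {\em the first return map of $f$ to almost every ball of radius less than the injectivity radius is a $K$--automorphism} (Corollary~\ref{volume}). This is deduced from Theorem~\ref{main}, which applies to every ergodic measure $\mu$ of positive entropy such that
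\begin{equation}\label{dim}
d_*(\mu):=h_\mu(f)\left(\frac1{\la^+}+\frac1{\la^-}\right)>1.
\end{equation}
Here $\la^+$ and $\la^-$ are the largest Lyapunov exponents of $f$ and $f^{-1}$. Every ergodic SRB measure satisfies (\ref{dim}). On a surface $d_*(\mu)$ is the Hausdorff dimension of $\mu$ \cite{Yo}, and already there the constant $1$ cannot be lowered (Proposition~\ref{sharp}).

The proof compares two concentric balls of nearly equal radii. Take two points on one unstable manifold and follow them until the first has visited the thin shell between the spheres exactly once, while the second has not visited it. Along these orbits the two return maps are then out of step by exactly one iterate. If the two maps had nearly equal Pinsker sets, such a set would be nearly invariant, which ergodicity forbids. Extra invariance is obtained from a bounded relative shift of orbits in the work of Ratner \cite{Ra1} and of del Junco, Rahe and Swanson \cite{JRS}. Shifts caused by sparse encounters with discontinuities were used by Fr\k{a}czek and Lema\'nczyk \cite{FL1}, \cite{FL2} for special flows over rotations. In our setting nearby orbits separate exponentially, and the slow drift comes from moving the discontinuity.

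A similar comparison works for flows. If $g$ is a H\"older function which is not cohomologous to a function on the Pinsker factor, then the time change by $1+sg$ is a $K$--flow for almost every $s$ (Theorem~\ref{flows}). For flows our answer is conditional: we do not know whether every volume preserving smooth ergodic flow of positive entropy admits a smooth function $g$ of this kind.

\subsection{Plan of the paper}
Section~\ref{secnot} fixes notation and states the classical results we use. Section~\ref{secpairs} describes how Pinsker sets of return maps behave along unstable manifolds. In Section~\ref{secshift} we show that a single visit to a thin shell, if it has probability bounded from below, forces these sets to be trivial. The required probability is estimated in Sections~\ref{secsparse} and~\ref{secshell}; this is where (\ref{dim}) is needed. Section~\ref{secK} contains the main theorem and the example showing its sharpness. Section~\ref{secflows} treats time changes and depends only on Sections~\ref{secnot} and~\ref{secpairs}. Some consequences and questions are collected in Section~\ref{secrem}.

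\section{Notation}\label{secnot}
Throughout, $M$ is a closed smooth Riemannian manifold with distance $d$, volume $\vol$ and injectivity radius $\iota$. We denote by $B(c,r)$ the open ball and by $\bar B(c,r)$ the closed one. The map $f:M\to M$ is a $C^2$ diffeomorphism, and $\mu$ is an ergodic invariant probability measure with $h:=h_\mu(f)>0$. We write $z_j=f^jz$. The numbers
\[\la^\pm=\lim_{n\to\infty}\frac1n\int\log\|Df^{\pm n}\|\,d\mu\]
are positive by Ruelle's inequality. If $\mu$ is absolutely continuous, or more generally SRB, then $h$ is the sum of the positive exponents \cite{Pe}, \cite{LS}. In that case $h\geq\la^+$, so (\ref{dim}) holds.

The {\em Pinsker algebra} $\Pi(T)$ of an automorphism $T$ consists of the sets $F$ with $h(T,\{F,F^c\})=0$. We call $T$ a {\em $K$--automorphism} if $\Pi(T)$ is trivial, and we call a flow a {\em $K$--flow} if its time-one map is a $K$--automorphism. For partitions, $\zeta\leq\zeta'$ means that $\zeta'$ is finer. For a finite partition $\cp$ we put $\cp^m=\bigvee_{j=0}^{m-1}f^{-j}\cp$.

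If $\mu(A)>0$, then $f_A$ denotes the first return map to $A$. It is ergodic for the normalized restriction of $\mu$. For almost every $z\in M$ let
\[\ldots<t_{-1}(z)<0\leq t_0(z)<t_1(z)<\ldots\]
be the times at which the orbit of $z$ visits $A$, and put $z^A_n=f^{t_n(z)}z$. Thus $z_n^A=f_A^n(z_0^A)$, and $t_n(z)/n\to1/\mu(A)$ as $n\to\infty$.

\begin{Definition}
Let $\sigma$ be a Borel probability measure on $M$. A ball $B(c,r)$ is {\em $C$--regular} for $\sigma$ if
\[\sigma\{z:|d(c,z)-r|\leq\rho\}\leq C\rho\quad\text{for all }\rho>0,\]
and {\em regular} if this holds for some $C$. A partition generated by finitely many regular balls is also called {\em regular}. When no measure is named, $\sigma=\mu$.
\end{Definition}

Monotone functions are differentiable almost everywhere, so for every $c$ almost every radius gives a regular ball. Hence there are increasing sequences of regular partitions with diameters tending to zero. For a regular partition $\cp$ there is $C$ such that
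\begin{equation}\label{bdry}
\sigma\{z:\bar B(z,\rho)\not\subset\cp(z)\}\leq C\rho\quad\text{for all }\rho>0.
\end{equation}

We will use three classical results.

\begin{Prop}[Rokhlin--Sinai, see {\cite[\S12]{Ro}}]\label{RS}
Let $T$ be an automorphism of a standard probability space and let $\zeta$ be a measurable partition. If $T\zeta\leq\zeta$ and $\bigvee_{n\geq0}T^{-n}\zeta$ is the partition into points, then every set in $\Pi(T)$ is $T^N\zeta$--measurable mod $0$ for every $N$.
\end{Prop}

\begin{Prop}[\cite{LS}, {\cite[Lemma 3.1.1 and Corollary 5.3]{LY}}]\label{LY}
There is a measurable partition $\xi$ of $(M,\mu)$ such that $f\xi\leq\xi$, $H(f^{-1}\xi\mid\xi)=h$, and for $x,y$ in almost any atom of $\xi$ the distance $d(x_{-j},y_{-j})$ tends to zero exponentially as $j\to\infty$.
\end{Prop}

\begin{Prop}[\cite{OW}, see also {\cite[\S II.5]{Sh}}]\label{OW}
For a finite partition $\cp$ put $R_\ell(z)=\min\{j\geq1:z_j\in\cp^\ell(z)\}$. Then $\ell^{-1}\log R_\ell\to h(f,\cp)$ almost everywhere.
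\end{Prop}

We fix $\xi$ as in Proposition~\ref{LY} and let $\nu=\mu\times_\xi\mu$. A $\nu$--random pair $(x,y)$ therefore consists of two conditionally independent points of one atom of $\xi$. Both marginals of $\nu$ equal $\mu$. It is important that $\nu$ does not depend on the balls considered below.

\section{Pinsker sets and unstable pairs}\label{secpairs}
The first lemma says that $y$ carries little information about the future of $x$.

\begin{Lemma}\label{info}
For every finite partition $\cp$ we have $\frac1mH(\cp^m\mid\xi)\to h(f,\cp)$.
\end{Lemma}

\begin{proof}
Given $\eta>0$, choose a finite partition $\cq\leq f^{-1}\xi$ with $H(\cq\mid\xi)>h-\eta$. As $\cq^j\vee\xi\leq f^{-j}\xi$, we have
\[H(\cq^m\mid\xi)\geq\sum_{j=0}^{m-1}H(f^{-j}\cq\mid f^{-j}\xi)\geq m(h-\eta).\]
Mutual information increases under refinement, so
\begin{align*}
0\leq H(\cp^m)-H(\cp^m\mid\xi)&\leq H((\cp\vee\cq)^m)-H((\cp\vee\cq)^m\mid\xi)\\
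&\leq mh+o(m)-m(h-\eta).
\end{align*}
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is a form of the known relation between asymptotic pairs and the Pinsker algebra, cf.\ \cite{BHR}.

\begin{Lemma}\label{asym}
Let $\sigma$ be a Borel probability measure on $M$ and let $T$ be an automorphism of $(M,\sigma)$. Let $(p,q)$ be a random pair of points whose marginal laws are absolutely continuous with respect to $\sigma$. Assume that almost surely $d(T^{-j}p,T^{-j}q)\to0$ exponentially. Then for every $F\in\Pi(T)$ we have $\one_F(p)=\one_F(q)$ almost surely.
\end{Lemma}

\begin{proof}
Let $\cp_1\leq\cp_2\leq\ldots$ be partitions regular for $\sigma$, with diameters tending to zero and with constants $C_k$ in (\ref{bdry}). Choose a non-decreasing sequence $k(j)\to\infty$ such that $C_{k(j)}\leq j$ for large $j$, and put $\zeta=\bigvee_{j\geq0}T^j\cp_{k(j)}$. Then $T\zeta\leq\zeta$ and $T^{-n}\zeta\geq\cp_{k(n)}$. By Proposition~\ref{RS}, for every $N$ the set $F$ agrees mod $0$ with a union of atoms of
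\[T^N\zeta=\bigvee_{j\geq N}T^j\cp_{k(j-N)}.\]
By the Borel--Cantelli lemma, almost surely $\bar B(T^{-j}p,j^{-3})\subset\cp_{k(j)}(T^{-j}p)$ for all large $j$. Hence $p$ and $q$ lie in the same atom of $T^N\zeta$ for some $N$. They almost surely avoid the countably many exceptional null sets, which gives the assertion.
\end{proof}

\begin{Lemma}\label{sync}
Let $A$ be a regular ball with $\mu(A)>0$. For $\nu$--almost every $(x,y)$ the sum
\[k_A=k_A(x,y)=\sum_{j\geq1}\big(\one_A(x_{-j})-\one_A(y_{-j})\big)\]
has finitely many non-zero terms. If $F\in\Pi(f_A)$, then $\nu$--almost surely
\begin{equation}\label{synceq}
\one_F(x^A_n)=\one_F(y^A_{n+k_A})\quad\text{for all }n\in\Z.
\end{equation}
\end{Lemma}

\begin{proof}
Let $A=B(c,r)$. Almost surely, for all large $j$, we have $|d(c,x_{-j})-r|>j^{-2}$ and $d(x_{-j},y_{-j})\leq j^{-2}$. This proves the first claim. It also shows that $t_n(x)=t_{n+k_A}(y)$ for all sufficiently negative $n$. Since $|t_n|\geq|n|$, the points $x_0^A$ and $y^A_{k_A}$ are exponentially asymptotic under $f_A^{-1}$. Their laws are absolutely continuous, because each is obtained from $x$ or $y$ by one of countably many iterates of $f$. It remains to apply Lemma~\ref{asym} to $T=f_A$ and the sets $f_A^{-n}F$.
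\end{proof}

\section{A shift by one visit}\label{secshift}
\begin{Definition}
For $S\subset M$ and $m\in\N$ let $\Omega(S,m)$ be the set of pairs $(x,y)$ such that exactly one of the $6m$ terms $x_j$, $y_j$ $(0\leq j<3m)$ lies in $S$, and this term is some $x_j$ with $j<m$.
\end{Definition}

\begin{Prop}\label{crit}
Let $A=B(c,r)$ and $A_i=B(c,r_i)$ be $C$--regular balls, where $\mu(A)>0$, $r_i>r$ and $r_i\to r$. Put $S_i=A_i\setminus A$, and assume that
\begin{equation}\label{gamma}
\liminf_{i\to\infty}\nu(\Omega(S_i,m_i))>0
\end{equation}
for some sequence $m_i\to\infty$. If $F\in\Pi(f_A)$, $F_i\in\Pi(f_{A_i})$ and $\mu(F\triangle F_i)\to0$, then $\mu(F)=0$ or $\mu(F)=\mu(A)$.
\end{Prop}

\begin{proof}
Write $k=k_A$. The law of $z_0^A$ is absolutely continuous and $f_A$ preserves the measure. So there is a function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that
\begin{equation}\label{uac}
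\mu\{z:z_n^A\in Y\}\leq\omega(\mu(Y))\quad\text{for all measurable $Y$ and all }n\in\Z.
\end{equation}
Fix $L\in\N$ and put $n_i=\lfloor2m_i\mu(A)\rfloor$. We claim that each of the following events has $\nu$--probability tending to $1$:
\begin{itemize}
\item[(a)] $k_{A_i}=k$;
\item[(b)] $t_n(x)$ and $t_{n+k}(y)$ belong to $[m_i,3m_i)$ for $n_i\leq n\leq n_i+L$;
\item[(c)] $x_n^A$ and $y^A_{n+k}$ lie outside $F\triangle F_i$ for $n_i\leq n\leq n_i+L$.
\end{itemize}
For every $J$, the probability that (a) fails is at most
\[2J\mu(S_i)+\nu\{d(x_{-j},y_{-j})>j^{-2}\text{ for some }j>J\}+2C\sum_{j>J}j^{-2},\]
and we let first $i\to\infty$ and then $J\to\infty$. For (b), the times in question divided by $m_i$ tend to $2$ almost surely. By (\ref{uac}), for every $K$ the probability that (c) fails is at most
\[\nu\{|k|>K\}+(L+1)(2K+2)\,\omega(\mu(F\triangle F_i)).\]
This proves the claim.

Take a typical pair $(x,y)\in\Omega(S_i,m_i)$ satisfying (a)--(c), and let $n_i\leq n<n_i+L$. By (b), the orbit of $x$ visits $S_i$ exactly once in $[0,t_n(x))$, and the orbit of $y$ does not visit it in $[0,t_{n+1+k}(y))$. Therefore
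\[x_n^A=x_{n+1}^{A_i}\quad\text{and}\quad y^A_{n+1+k}=y^{A_i}_{n+1+k}.\]
By (a) and (\ref{synceq}) for $A_i$, it follows that $\one_{F_i}(x_n^A)=\one_{F_i}(y^A_{n+1+k})$. By (c) we may replace $F_i$ by $F$, and then (\ref{synceq}) for $A$ gives
\[\one_F(x_n^A)=\one_F(y^A_{n+1+k})=\one_F(x^A_{n+1}).\]
Thus $x_{n_i}^A$ belongs to the set $Y_L$ of all $z\in A$ such that $\one_F$ is constant on $z,f_Az,\ldots,f_A^Lz$. In view of (\ref{uac}),
\[\liminf_{i\to\infty}\nu(\Omega(S_i,m_i))\leq\omega(\mu(Y_L))\quad\text{for every }L.\]
If $0<\mu(F)<\mu(A)$, then $\mu(Y_L)\to0$ by the ergodicity of $f_A$, contrary to (\ref{gamma}).
\end{proof}

\section{Sparse orbits}\label{secsparse}
In this section and the next we assume (\ref{dim}). We will show that, at scale $1/m$, orbit segments of length $m$ mostly stay away from themselves and from each other. The passage from entropy and exponents to metric recurrence in the first two lemmas is familiar, cf.\ \cite{STV}.

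\begin{Lemma}\label{cyl}
There are a finite partition $\cp$, numbers $a^\pm>0$ with
\[(a^++a^-)\,h(f,\cp)>1,\]
and a measurable function $\rho_0:M\to[0,1)$, positive almost everywhere, with the following property. If $0<\rho\leq\rho_0(z)$ and $d(z,w)\leq\rho$, then
\[\cp(z_j)=\cp(w_j)\quad\text{for }-a^-\log(1/\rho)\leq j\leq a^+\log(1/\rho).\]
\end{Lemma}

\begin{proof}
By (\ref{dim}) we can choose $a^\pm<1/\la^\pm$ and a regular partition $\cp$ satisfying the required inequality. By (\ref{bdry}) and the Borel--Cantelli lemma, for almost every $z$ there is $b(z)>0$ such that
\begin{equation}\label{inside}
\bar B\big(z_j,b(z)(1+|j|)^{-2}\big)\subset\cp(z_j)\quad\text{for all }j\in\Z.
\end{equation}
Fix $\la^+<\la<1/a^+$. Choose $N$ and then $\gamma>0$ so that
\[\psi(z)=\log\max\{\|D_wf^N\|:d(z,w)\leq\gamma\}\]
satisfies $\int\psi\,d\mu<N\la$. Let $\psi^*$ be the limit of the Birkhoff averages of $\psi$ under $f^N$. Since $\sum_{s=0}^{N-1}\psi^*(z_s)=N\int\psi\,d\mu$, for almost every $z$ there is $0\leq s<N$ such that
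\[\sup_{q\geq0}\Big(\sum_{i=0}^{q-1}\psi(z_{s+iN})-qN\la\Big)<\infty.\]
The mean value inequality and induction now give $C(z)<\infty$ such that
\[d(z_j,w_j)\leq C(z)e^{\la j}d(z,w)\]
for every $j\geq0$ for which the right-hand side is at most $\gamma$. If $d(z,w)\leq\rho$ and $0\leq j\leq a^+\log(1/\rho)$, the right-hand side is at most $C(z)\rho^{1-\la a^+}$. For small $\rho$ this is less than both $\gamma$ and the radius in (\ref{inside}). Negative $j$ are treated by the same argument for $f^{-1}$.
\end{proof}

From now on $\cp$ is this partition, $a=a^++a^-$ and $h_0=h(f,\cp)$. Fix $\delta$ with $1<\delta<ah_0$. For $\kappa>0$ put
\[\Lambda_\kappa=\{z\in M:d(z,z_j)\geq\kappa j^{-1/\delta}\text{ for all }j\geq1\}.\]

\begin{Lemma}\label{rec}
$\mu(\Lambda_\kappa)\to1$ as $\kappa\to0$.
\end{Lemma}

\begin{proof}
Choose a small $\eta>0$ with $(1-\eta)a(h_0-\eta)>\delta$. By Proposition~\ref{OW} there is $\ell_0$ such that
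\[G=\{z:R_\ell(z)\geq e^{(h_0-\eta)\ell}\text{ for all }\ell\geq\ell_0\}\]
has positive measure. Let $z$ be typical, let $\rho$ be small and put $\ell^\pm=\lfloor a^\pm\log(1/\rho)\rfloor$. By the ergodic theorem, $z_{-s}\in G$ for some $(1-\eta)\ell^-\leq s\leq\ell^-$. If $j\geq1$ and $d(z,z_j)\leq\rho$, then Lemma~\ref{cyl} gives
\[j\geq R_{s+\ell^+}(z_{-s})\geq e^{(h_0-\eta)(s+\ell^+)}\geq\rho^{-\delta}.\]
This holds for all $\rho\leq\rho_1(z)$, where $0<\rho_1(z)<1$. Hence $z\in\Lambda_{\rho_1(z)}$.
\end{proof}

By the definition of $\Lambda_\kappa$, for every $p\in M$ and $\rho>0$,
\begin{equation}\label{gap}
\text{two visits of an orbit to }\Lambda_\kappa\cap\bar B(p,\rho)\text{ are at least }(\kappa/2\rho)^\delta\text{ apart in time.}
\end{equation}

\begin{Lemma}\label{energy}
For every $\kappa>0$ there is $C_\kappa$ with the following property. Given $p,z\in M$ and $m\in\N$, let $e_1\leq e_2\leq\ldots$ be the numbers $d(p,z_j)$, taken over those $0\leq j<3m$ for which $z_j\in\Lambda_\kappa$. Then $\sum_{l\geq2}1/e_l\leq C_\kappa m$.
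\end{Lemma}

\begin{proof}
By (\ref{gap}), $(l-1)(\kappa/2e_l)^\delta\leq3m$ for $l\geq2$. So the sum is at most
\[\frac2\kappa(3m)^{1/\delta}\sum_{l=1}^{3m}l^{-1/\delta},\]
which is $O(m)$ because $\delta>1$.
\end{proof}

The term $e_1$ is not controlled by recurrence. For an unstable pair it is controlled by entropy. Put
\[d_{i,m}(x,y)=\min_{0\leq j<3m}d(x_i,y_j).\]

\begin{Lemma}\label{dict}
As $m\to\infty$,
\[\eta_m:=\frac1m\sum_{i=0}^{m-1}\int\min\Big(1,\frac1{m\,d_{i,m}}\Big)\,d\nu\longrightarrow0.\]
\end{Lemma}

\begin{proof}
Put $\rho=m^{-1/\delta}$, $\ell^\pm=\lfloor a^\pm\log(1/\rho)\rfloor$ and $\ell=\ell^-+\ell^++1$. Then
\[\ell^{-1}\log(3m)\to h_1:=\delta/a<h_0.\]
Let $W_i(z)$ be the $\cp$--name of $z$ on the time interval $[i-\ell^-,i+\ell^+]$. Let $p_i$ be the probability that $W_i(x)$ is one of the words $W_j(y)$, $0\leq j<3m$, and let $\bar p=\frac1m\sum_{i<m}p_i$. By Lemma~\ref{cyl},
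\[\eta_m\leq\bar p+\mu\{\rho_0<\rho\}+\frac1{m\rho}.\]
The last two terms tend to zero, so it suffices to prove that $\bar p\to0$.

For each residue class mod $\ell$, the words $W_i(x)$ with $0\leq i<m$ in that class cover all but at most $2\ell$ places of $[0,m)$. The conditional entropy of $\cp^m(x)$ given $y$ equals $H(\cp^m\mid\xi)$. Summing over the classes, we get
\[\ell\,H(\cp^m\mid\xi)\leq\sum_{i<m}H_\nu(W_i(x)\mid y)+2\ell^2\log\#\cp.\]
Hence, by Lemma~\ref{info},
\begin{equation}\label{lower}
\frac1{m\ell}\sum_{i<m}H_\nu(W_i(x)\mid y)\geq h_0-o(1).
\end{equation}

Fix $\eta>0$. By the Shannon--McMillan theorem there is a set of at most $e^{\ell(h_0+\eta)}$ typical words which contains $W_i(x)$ with probability $1-o(1)$, uniformly in $i$. There are three cases: $W_i(x)$ is one of the $W_j(y)$; it is not, but it is typical; it is neither. Conditioning on the case, we obtain
\[H_\nu(W_i(x)\mid y)\leq\log3+p_i\log(3m)+(1-p_i)\ell(h_0+\eta)+o(\ell).\]
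Together with (\ref{lower}) this gives $\bar p\,(h_0-h_1)\leq\eta+o(1)$, as required.
\end{proof}

\section{Thin shells}\label{secshell}
We now verify (\ref{gamma}) for most balls. The second moment of the number of visits is averaged over the centre, as in Kaufman's proof of the projection theorem \cite{Kau}. Put
\[S(c,r,\vep)=B(c,r+\vep)\setminus B(c,r),\qquad V_c(r)=\mu(B(c,r)).\]
Pairs $(c,r)$ are measured by the product of $\vol$ and Lebesgue measure.

\begin{Lemma}\label{trans}
For every $R<\iota$ there is $C$ such that, for all sufficiently small $\vep>0$ and all $p,q\in M$, the set
\[\{(c,r)\in M\times(0,R):p,q\in S(c,r,\vep)\}\]
has measure at most $C\vep\min(1,\vep/d(p,q))$.
\end{Lemma}

\begin{proof}
Fix $R<R_1<R_2<\iota$ and let $\vep<R_1-R$. For each $c$ the admissible $r$ lie in an interval of length $\vep$, which gives the bound $C\vep$. Now let $p\neq q$ and put
\[G(c)=\frac{d(c,p)^2-d(c,q)^2}{d(p,q)}.\]
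An admissible centre satisfies $d(c,p),d(c,q)\leq R_1$ and $|G(c)|\leq2R_1\vep/d(p,q)$.

The function $d^2$ is smooth near $\{d\leq R_2\}\subset M\times M$. So, at points $c$ with $d(c,p),d(c,q)\leq R_2$, the first two derivatives of $G$ are bounded independently of $p$ and $q$. At such points
\[|\nabla G(c)|=\frac{2\,|\exp_c^{-1}p-\exp_c^{-1}q|}{d(p,q)}\]
is also bounded away from zero, since the maps $\exp_c$ are uniformly Lipschitz on balls of radius $R_2$. Cover $M$ by finitely many sufficiently small coordinate cubes, chosen independently of $p$ and $q$. On each cube containing an admissible centre, some partial derivative of $G$ stays uniformly away from zero. By Fubini's theorem, the admissible centres have volume $O(\vep/d(p,q))$.
\end{proof}

\begin{Lemma}\label{ac}
For almost every $c$ the function $V_c$ is absolutely continuous on $[0,\iota)$.
\end{Lemma}

\begin{proof}
Let $\Lambda=\Lambda_\kappa$ and $R<\iota$. By (\ref{gap}), $\mu(\Lambda\cap\bar B(p,\rho))\leq(2\rho/\kappa)^\delta$. Since $\delta>1$, Lemma~\ref{trans} yields
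\[\int_M\int_0^R\Big(\frac{\mu(\Lambda\cap S(c,r,\vep))}\vep\Big)^2dr\,dc\leq C\int_\Lambda\int_\Lambda\frac{d\mu(p)\,d\mu(q)}{d(p,q)}<\infty.\]
By Fatou's lemma, for almost every $c$ the functions $r\mapsto\mu(\Lambda\cap S(c,r,\vep))/\vep$ are bounded in $L^2(0,R)$ along a sequence $\vep\to0$. They converge, as distributions on $(0,R)$, to the image of $\mu|_\Lambda$ under $d(c,\cdot)$. This image is therefore absolutely continuous on $(0,R)$. Let $\kappa\to0$ and $R\to\iota$ along sequences, and recall that $\mu$ has no atoms.
\end{proof}

\begin{Prop}\label{shell}
For almost every $c$ and almost every $r\in(0,\iota)$ with $V_c'(r)>0$, there are $\theta,\gamma>0$ and $m_i\to\infty$ such that
\[\nu\big(\Omega(S(c,r,\vep),m_i)\big)\geq\gamma\quad\text{whenever}\quad\frac\theta{2m_i}\leq\vep\leq\frac\theta{m_i}.\]
\end{Prop}

\begin{proof}
The parameters $\kappa$ and $\theta$ will range over $\{1/l:l\in\N\}$. Write $\Lambda=\Lambda_\kappa$, and for $S\subset M$ put
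\[Q_m(S)=\sum_{0\leq i<m}\Big(\sum_{0\leq j<3m,\ j\neq i}\nu\{x_i,x_j\in S\cap\Lambda\}+\sum_{0\leq j<3m}\nu\{x_i,y_j\in S\cap\Lambda\}\Big).\]
For $0\leq i<m$ consider the event that $x_i$ is the only one of the $6m$ terms lying in $S\cap\Lambda$. These events are disjoint, and their total probability is at least $m\mu(S\cap\Lambda)-Q_m(S)$. The probability that some term lies in $S\setminus\Lambda$ is at most $6m\mu(S\setminus\Lambda)$. Thus
\begin{equation}\label{bonf}
\nu(\Omega(S,m))\geq m\big(\mu(S)-7\mu(S\setminus\Lambda)\big)-Q_m(S).
\end{equation}

Fix $R<\iota$. We integrate $Q_m(S(c,r,\theta/m))$ using Lemma~\ref{trans}, and then apply Lemma~\ref{energy} with $p=x_i\in\Lambda$. For $z=x$ the omitted term $e_1$ corresponds to $j=i$. For $z=y$ we have $e_1\geq d_{i,m}$. For large $m$ we obtain
\begin{align*}
\int_M\int_0^RQ_m(S(c,r,\theta/m))\,dr\,dc
&\leq\frac{C\theta}m\sum_{i<m}\Big(2C_\kappa\theta+\int\min\Big(1,\frac\theta{m\,d_{i,m}}\Big)d\nu\Big)\\
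&\leq C\theta\,(2C_\kappa\theta+\eta_m).
\end{align*}
Lemma~\ref{dict} and two applications of Fatou's lemma show that, for almost every $(c,r)\in M\times(0,\iota)$ and every $\kappa$,
\begin{equation}\label{fatou}
\liminf_{\theta\to0}\ \frac1\theta\,\liminf_{m\to\infty}Q_m(S(c,r,\theta/m))=0.
\end{equation}

For fixed $c$ let $v_\kappa(r)$ be the derivative of $r\mapsto\mu(B(c,r)\setminus\Lambda_\kappa)$. These functions decrease as $\kappa\to0$, and $\int v_\kappa\,dr\leq1-\mu(\Lambda_\kappa)$. By Lemma~\ref{rec} they tend to zero almost everywhere.

Take $(c,r)$ at which this convergence and (\ref{fatou}) hold and $v:=V_c'(r)>0$. Choose $\kappa$ with $v_\kappa(r)<v/10$. For small $\vep$ the shell $S=S(c,r,\vep)$ then satisfies
\[\mu(S)-7\mu(S\setminus\Lambda)\geq v\vep/4.\]
By (\ref{fatou}) there are $\theta$ and $m_i\to\infty$ with $Q_{m_i}(S(c,r,\theta/m_i))\leq v\theta/16$. As $Q_m(S)$ increases with $S$, inequality (\ref{bonf}) gives the assertion for large $i$, with $\gamma=v\theta/16$.
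\end{proof}

\section{Kolmogorov property}\label{secK}
\begin{Th}\label{main}
Let $f$ be a $C^2$ diffeomorphism of a closed Riemannian manifold, and let $\mu$ be an ergodic invariant probability measure of positive entropy satisfying (\ref{dim}). Then for $\vol$--almost every $c\in M$ the function $V_c(r)=\mu(B(c,r))$ is absolutely continuous on $[0,\iota)$, and $f_{B(c,r)}$ is a $K$--automorphism for almost every $r\in(0,\iota)$ with $V_c'(r)>0$.
\end{Th}

\begin{proof}
Fix $c$ for which Lemma~\ref{ac} and Proposition~\ref{shell} apply. Let $E$ be the set of $r\in(0,\iota)$ such that $V_c'(r)>0$, the ball $B(c,r)$ is regular, the conclusion of Proposition~\ref{shell} holds, and $f_{B(c,r)}$ is not a $K$--automorphism. We must show that $E$ is a null set. For each $r\in E$ choose
\[F_r\in\Pi(f_{B(c,r)})\quad\text{with}\quad0<\mu(F_r)<\mu(B(c,r)).\]
Let $(G_l)$ be a dense sequence in the measure algebra of $\mu$. For $C,l,q\in\N$ put
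\[E_{C,l,q}=\{r\in E:B(c,r)\text{ is $C$--regular and }\mu(F_r\triangle G_l)<1/q\}.\]
We do not need these sets to be measurable: by Lebesgue's theorem, almost every point of an arbitrary subset of $\R$ is a point of outer density one of that subset.

Suppose that $E$ is not null. Then some $r\in E$ is a point of outer density one of every $E_{C,l,q}$ containing it. Fix $C$ such that $B(c,r)$ is $C$--regular, and take $\theta$, $\gamma$ and $(m_i)$ from Proposition~\ref{shell}. For each $q$ there is $l$ with $r\in E_{C,l,q}$, and this set meets the interval
\[I_i=\Big[r+\frac\theta{2m_i},\,r+\frac\theta{m_i}\Big]\]
for all large $i$. After passing to a subsequence we find $r_i\in E\cap I_i$ such that $B(c,r_i)$ is $C$--regular and $\mu(F_{r_i}\triangle F_r)\to0$. Condition (\ref{gamma}) holds by Proposition~\ref{shell}. So Proposition~\ref{crit} shows that $F_r$ is trivial, a contradiction.
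\end{proof}

\begin{Cor}\label{volume}
Let $f$ be a $C^2$ diffeomorphism which is ergodic and has positive entropy with respect to an invariant probability measure equivalent to $\vol$. Then for almost every $c\in M$ and almost every $r\in(0,\iota)$ the first return map to $B(c,r)$ is a $K$--automorphism.
\end{Cor}

\begin{proof}
Condition (\ref{dim}) follows from the entropy formula, as noted in Section~\ref{secnot}. Integration in polar coordinates around $c$ shows that $V_c'>0$ almost everywhere on $(0,\iota)$.
\end{proof}

By Theorem~\ref{main}, under (\ref{dim}) almost every centre within distance less than $\iota$ of the support of $\mu$ has a positive measure set of radii which induce $K$--automorphisms. This fails just below the threshold.

\begin{Prop}\label{sharp}
For every $\eta>0$ there are a $C^\infty$ diffeomorphism $f$ of the two-sphere and an ergodic measure $\mu$ of positive entropy with $d_*(\mu)>1-\eta$ such that, for every $c$ and almost every $r$ with $\mu(B(c,r))>0$, the map $f_{B(c,r)}$ is not weakly mixing.
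\end{Prop}

\begin{proof}
Let $f$ have an affine horseshoe $\Sigma\cong\{0,1\}^\Z$ with rates $b^{\pm1}$, where $b>4$. Then $\Sigma$ has Hausdorff dimension $2\log2/\log b<1$. An ergodic measure on $\Sigma$ of entropy $h$ has $d_*=2h/\log b$.

Fix a small $\eta'>0$. Put $n_0=1$ and $\cb_0=\{0,1\}$. Given a set $\cb_{j-1}$ of words of length $n_{j-1}$, let $n_j>j$ be a large multiple of $n_{j-1}$. Sort the concatenations of $n_j/n_{j-1}$ words from $\cb_{j-1}$ according to their prefix of length $j$, their suffix of length $j$, and the number of occurrences in them of each word of length $j$. There are at most $4^j(n_j+1)^{2^j}$ classes; let $\cb_j$ be a largest one. If $n_j$ grows fast enough, then $n_j^{-1}\log\#\cb_j\geq\log2-\eta'$ for all $j$.

The subshifts formed by the concatenations of words from $\cb_j$ decrease with $j$. Their intersection $X$ has entropy at least $\log2-\eta'$. Let $\mu$ be an ergodic measure of maximal entropy on $X\subset\Sigma$. For $b$ close to $4$ and $\eta'$ small we have $d_*(\mu)>1-\eta$. By construction, for every set $A$ which is closed and open in $\Sigma$, the Birkhoff sums of $\one_A-\mu(A)$ are bounded on $X$.

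For every $c$ the set $\{d(c,z):z\in\Sigma\}$ is null. For $r$ outside it, $A=B(c,r)\cap\Sigma$ is closed and open in $\Sigma$. If $\mu(A)>0$, choose a closed and open set $A'\subset A$ with $\alpha=\mu(A')/\mu(A)\in(0,1)$. The function $\one_{A'}-\alpha\one_A$ has bounded Birkhoff sums on $X$. So it equals $u\circ f-u$, where $-u$ is the upper limit of these sums. Since it vanishes outside $A$, we have $u\circ f_A-u=\one_{A'}-\alpha$ on $A$. Hence $e^{2\pi iu}$ is an eigenfunction of $f_A$ with eigenvalue $e^{-2\pi i\alpha}\neq1$.
\end{proof}

\section{Time changes}\label{secflows}
Let $(\phi_t)_{t\in\R}$ be a smooth flow on $M$ and let $\mu$ be an ergodic measure of positive entropy. Condition (\ref{dim}) is not assumed. After rescaling time we may suppose that $f=\phi_1$ is ergodic, and we take $\xi$ and $\nu$ for this $f$.

Let $g:M\to\R$ be a H\"older function and put $\tau_s=1+sg$. When $\tau_s>0$ on $M$, the time change $\phi^s$ is defined by
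\[\phi^s_t(z)=\phi_u(z),\quad\text{where}\quad t=\int_0^u\tau_s(\phi_vz)\,dv.\]
It preserves the normalization of $\tau_s\mu$, and it is smooth if $g$ is.

\begin{Definition}
Put $g^{(t)}=\int_0^tg\circ\phi_v\,dv$. We call $g$ {\em deterministic} if $g^{(1)}+u\circ f-u$ is $\Pi(f)$--measurable for some measurable $u:M\to\R$.
\end{Definition}

For pairs which are exponentially asymptotic in the past and for $n\in\R$, put
\[\Delta_n(x,y)=\int_{-\infty}^n\big(g(\phi_tx)-g(\phi_ty)\big)\,dt,\qquad\Delta=\Delta_0.\]
The following lemma is a variant of the fact that tight cocycles are coboundaries~\cite{MS}.

\begin{Lemma}\label{tight}
If $g$ is not deterministic, then $|\Delta_n|\to\infty$ in $\nu$--probability as $n\to\infty$.
\end{Lemma}

\begin{proof}
Suppose not. As $\Delta_n$ is uniformly Lipschitz in $n$, there is $R>0$ such that $\nu\{|\Delta_k|\leq R\}$ stays away from zero along a sequence of integers $k\to\infty$. Let $\mu_z^k$ be the conditional measures of $\mu$ on the atoms of $f^k\xi$, and let
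\[\nu_k=\mu\times_{f^k\xi}\mu=(f^k\times f^k)_*\nu.\]
The law of $\Delta$ under $\nu_k$ is the law of $\Delta_k$ under $\nu$. Put $\chi=\one_{[-R,R]}$ and
\[\Phi_k(z,t)=\int\chi(t+\Delta(z,w))\,d\mu_z^k(w).\]
Then $0\leq\Phi_k\leq1$, $\int\Phi_k(z,t)\,dt=2R$ and
\[\iint\Phi_k(z,t)\chi(t)\,d\mu(z)\,dt\geq R\,\nu\{|\Delta_k|\leq R\}.\]
So $(\Phi_k)$ has a non-zero weak limit point $\Phi\geq0$ in $L^2(M\times\R)$, and $\int\Phi(z,t)\,dt\leq2R$ almost everywhere. For $k\geq j$ we have
\[\Phi_k(z,t)=\Phi_k(z',t+\Delta(z,z'))\quad\text{for $\nu_j$--almost all $(z,z')$ and almost all }t.\]
This is a closed linear condition, so $\Phi$ satisfies it for every $j$.

Let $\ct$ be the $f$--invariant $\sigma$--algebra of sets which are $f^j\xi$--measurable mod $0$ for all $j$. The set $Y=\{z:\int\Phi(z,t)\,dt>0\}$ belongs to $\ct$ and has positive measure. For $z\in Y$ let $u(z)$ be the smallest median of the density $\Phi(z,\cdot)$. On $Y$ we then have
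\begin{equation}\label{cob}
u(z')-u(z)=\Delta(z,z')\quad\text{$\nu_j$--almost surely, for every }j.
\end{equation}
Note that $\Delta(fz,fz')=\Delta(z,z')+g^{(1)}(z)-g^{(1)}(z')$. Hence, if $u$ solves (\ref{cob}) on a set $Y\in\ct$, then $u\circ f+g^{(1)}$ solves it on $f^{-1}Y$. The sets $f^{-i}Y\in\ct$ cover $M$ mod $0$, so by patching we get a solution $u$ on all of $M$.

The difference $g^{(1)}+u\circ f-u$ of two solutions is $\ct$--measurable. Finally $\ct\subset\Pi(f)$ by Lemma~\ref{info}, because $H(\cq^m\mid\xi)=0$ for every finite partition $\cq\subset\ct$. Thus $g$ is deterministic.
\end{proof}

\begin{Th}\label{flows}
If the H\"older function $g$ is not deterministic, then $\phi^s$ is a $K$--flow for almost every $s$ such that $1+sg>0$.
\end{Th}

\begin{proof}
It is enough to consider $s$ in a compact interval $J\not\ni0$ on which $C^{-1}\leq\tau_s\leq C$. Given $(x,y)$, define $t=t(n,s)$ by
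\[\int_n^t\tau_s(\phi_vy)\,dv=s\Delta_n(x,y).\]
Differentiation gives
\[\partial_nt=\frac{\tau_s(\phi_nx)}{\tau_s(\phi_ty)},\qquad\partial_st=\frac{t-n}{s\,\tau_s(\phi_ty)}.\]
Consequently
\begin{equation}\label{deriv}
C^{-2}\leq\partial_nt\leq C^2,\quad\text{and}\quad C^{-2}\leq\partial_st/\Delta_n\leq C^2\ \text{ if }\Delta_n\neq0.
\end{equation}

Under the probability $P_N$, let $(x,y)$ have law $\nu$ and let $n$ be independent of it and uniform in $[0,N]$. Put $p=\phi_nx$ and $q_s=\phi_{t(n,s)}y$. The law of $p$ is $\mu$, and by (\ref{deriv}) the law of $q_s$ is absolutely continuous. If $|s\Delta|\leq N$, then $t(n,s)\in[-C^2N,2C^2N]$. Therefore, as $N\to\infty$,
\begin{equation}\label{dom}
P_N\{q_s\in Z\}\leq3C^4\mu(Z)+o(1)
\end{equation}
uniformly in $s\in J$ and in Borel sets $Z\subset M$.

The $\phi^s$--time from $\phi_{-T}x$ to $p$ and the $\phi^s$--time from $\phi_{-T}y$ to $q_s$ differ by $s\Delta_{-T}$, which is exponentially small in $T$. So $p$ and $q_s$ are exponentially asymptotic in the past under $\phi^s$. By Lemma~\ref{asym},
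\begin{equation}\label{same}
\one_F(p)=\one_F(q_s)\quad\text{almost surely, for every }F\in\Pi(\phi_1^s).
\end{equation}

Suppose that the theorem fails on $J$. Then there is $b>0$ such that, for $s$ in a set of positive outer measure, some $F_s\in\Pi(\phi_1^s)$ satisfies $2b\leq\mu(F_s)\leq1-2b$. Let $0<\eta<b$. By separability and the density theorem, there are a Borel set $G$ and an interval $I=[s_1,s_2]\subset J$ such that the parameters $s\in I$ with $\mu(F_s\triangle G)<\eta$ have outer measure greater than $(1-\eta)|I|$. In particular $b<\mu(G)<1-b$. By (\ref{dom}) and (\ref{same}),
\begin{equation}\label{upper}
\mathcal E_N:=\frac1{|I|}\int_IP_N\{\one_G(p)\neq\one_G(q_s)\}\,ds\leq(2+3C^4)\eta+o(1).
\end{equation}

By the ergodic theorem there are $L$ and a set $Z$ with $\mu(Z)<\eta$ such that every orbit segment of $\phi$ of length at least $L$, with an endpoint outside $Z$, spends a proportion at least $b$ of its time in each of $G$ and $G^c$. Assume that $|\Delta_n|>C^2L/|I|$ and $q_{s_1}\notin Z$. By (\ref{deriv}), as $s$ runs through $I$ the point $q_s$ traverses such a segment, and it lies in each of $G$ and $G^c$ for a proportion at least $bC^{-4}$ of the parameters. The point $p$ does not depend on $s$. So Lemma~\ref{tight} and (\ref{dom}) give
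\[\mathcal E_N\geq bC^{-4}\big(1-3C^4\eta-o(1)\big).\]
For small $\eta$ this contradicts (\ref{upper}).
\end{proof}

\begin{Example}
Let $\phi$ be the product of the geodesic flow of a closed hyperbolic surface, with Liouville measure, and an arbitrary smooth ergodic flow. Let $g$ be a smooth function on the first factor which is not cohomologous to a constant. That factor is independent of $\Pi(f)$. Hence $g^{(n)}(z)$ and $g^{(n)}(z')$ are independent under $\mu\times_{\Pi(f)}\mu$, and by the central limit theorem \cite{Ra2} their difference is not tight. For a deterministic function it would be tight. So Theorem~\ref{flows} applies to $g$.
\end{Example}

\section{Remarks}\label{secrem}
A $K$--automorphism is mixing of all orders and has countable Lebesgue spectrum. For volume preserving diffeomorphisms of positive entropy, Corollary~\ref{volume} therefore also realizes the conclusions of \cite{FO}, \cite{Ru} and \cite{AFT} on balls. The loosely Bernoulli property is invariant under Kakutani equivalence \cite{ORW}. So, if $f$ is as in Corollary~\ref{volume} and is not loosely Bernoulli, then almost every small ball induces a $K$--automorphism which is not Bernoulli.

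Three questions are left open.

\vspace{1ex}

1) {\em Does every volume preserving smooth ergodic flow of positive entropy admit a smooth function which is not deterministic?} By Theorem~\ref{flows}, a positive answer would give $K$--flows among its time changes arbitrarily $C^\infty$--close to it. Some condition on $g$ is needed in that theorem, since a coboundary produces time changes isomorphic to the original flow.

\vspace{1ex}

2) {\em Does Corollary~\ref{volume} hold for every centre?} We average over the centre only in Section~\ref{secshell}, where it prevents visits to a thin shell from occurring in groups.

\vspace{1ex}

3) {\em If $f$ in Corollary~\ref{volume} is loosely Bernoulli, is the first return map to almost every small ball Bernoulli?} For residually many measurable sets this is proved in \cite{JR}.

\end{document}
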